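\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Divergent averages along generalized polynomials]
{Generalized polynomials, power residues and divergent ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daskalakis recently proved that the ergodic averages along
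$n\fl{n\sqrt k}$, with $k$ a positive rational, converge almost
everywhere for square integrable functions. It is shown here that this
fails for integrable functions, in every aperiodic system. It even
fails in $L(\log\log\log L)^\theta$ for every $0<\theta<1$. For $k=1$
this gives a quantitative form of the theorem of Buczolich and Mauldin
on the squares.

When $\sqrt k$ is irrational the sequence meets every residue class of
every modulus, and the divergence is caused by the squares in a real
quadratic ring. As applications, the same conclusion is obtained for
$n^d$ with $d\ge2$, for $\fl{n\sqrt2}\fl{n\sqrt3}$, and for
$n\fl{\alpha n}$ with $\alpha$ in a residual set.
\end{abstract}

\maketitle

\section{Introduction}

Pointwise ergodic theorems along sparse sequences have been studied
intensively since Bourgain's work in the 1980s. The positive results
mostly concern $L^p$ with $p>1$, while the behavior at $p=1$ depends
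on fine arithmetic features of the sequence. After the polynomials, the
next sequences to consider are the generalized polynomials, which are
built from real polynomials by addition, multiplication and the integer
part $\fl{\cdot}$. For their distribution theory see Bergelson and
Leibman \cite{BL}.

\subsection{Averages along polynomials}
By a \emph{system} $(X,\mu,T)$ we mean an invertible measure preserving
transformation of a Lebesgue probability space. It is \emph{aperiodic}
if its periodic points form a null set. For a sequence $a:\N\to\Z$ put
\[
A_Nf(x)=\frac1N\sum_{n=1}^N f(T^{a(n)}x).
\]
Bourgain \cite{Bo} proved that if $a$ is an integer polynomial, then
$A_Nf$ converges almost everywhere for all $f\in L^p$, $p>1$. Answering
his question about $p=1$, Buczolich and Mauldin \cite{BM} showed that
the averages along $n^2$ may diverge for an integrable function.
LaVictoire \cite{La} extended this to $n^d$ and to the primes. Both
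proofs rest on the fact that, modulo suitable integers, the sequence is
concentrated on a small proportion of the residue classes.

\subsection{The endpoint problem}
Let $k$ be a positive rational with $\sqrt k\notin\Q$, and let
$a(n)=n\fl{n\sqrt k}$. Daskalakis \cite{Da} proved almost everywhere
convergence of $A_Nf$ for bounded $f$, together with a maximal
inequality on $L^2$. Hence convergence holds on $L^2$. The counterpart
of Bourgain's question is the following.

\medskip
\noindent{\bf Problem I:} \emph{Do the averages along $n\fl{n\sqrt k}$
converge almost everywhere for every $f\in L^1$?}
\medskip

The results of \cite{BM,La} do not apply. The pair $(n,\fl{n\sqrt k})$
is equidistributed modulo every $q$, so $a(n)$ visits each residue class
with positive frequency.

A second problem arises already for the squares, where there is a gap
between the counterexample in $L^1$ and the theorem in $L^p$.

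\medskip
\noindent{\bf Problem II:} \emph{In which Orlicz classes near $L^1$ can
such averages diverge?}
\medskip

\subsection{Main results}
We answer Problem I in the negative and give a partial answer to
Problem II. Let $\varphi:[0,\infty)\to[1,\infty)$ be nondecreasing.
Call a sequence \emph{$\varphi$-bad} if on every aperiodic system there
is a measurable $f\ge0$ with
\[
\int f\,\varphi(f)\,d\mu<\infty\qquad\text{and}\qquad
\limsup_{N\to\infty}A_Nf=\infty\quad\text{almost everywhere}.
\]
Such an $f$ is integrable. Throughout the paper we assume that
\begin{equation}\label{phi}
\varphi(t)=o\Big(\frac{\log\log\log t}{\log\log\log\log t}\Big)
\qquad(t\to\infty).
\end{equation}

\medskip
\noindent{\bf Theorem A}: \emph{Let $\alpha\ne0$ be a real number with
$\alpha^2\in\Q$. Then $n\fl{\alpha n}$ is $\varphi$-bad.}
\medskip

As far as we know, this is new for irrational $\alpha$ even when
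$\varphi=1$, and no explicit unbounded $\varphi$ was known for
$\alpha=1$.

The link with squares is the identity
\begin{equation}\label{bracket}
4\alpha\, n\fl{\alpha n}=(\fl{\alpha n}+\alpha n)^2-\{\alpha n\}^2,
\end{equation}
where $\{x\}=x-\fl x$. If $\alpha$ is irrational and $\alpha^2\in\Q$,
the Galois conjugate of $\fl{\alpha n}+\alpha n$ is $-\{\alpha n\}$,
which is bounded. We isolate the properties that matter.

Let $\OO$ be an order in a number field $K\subset\R$ of degree $r$. Fix
a $\Z$-basis of $\OO$, and let $|x|$ be the largest absolute value of a
coordinate of $x\in\OO$. A sequence $(\xi_n)_{n\ge1}$ in $\OO$ is
\emph{admissible} if there is an integer $M\ge2$ such that
\begin{enumerate}
\item[(i)] $|\xi_n|\le Mn$ for all $n$, and no value is taken more than
$M$ times;
\item[(ii)] if $q\in\N$ is coprime to $M$, $\rho\in\OO/q\OO$ and
$N\ge(Mq)^M$, then
\[
\#\{n\le N:\ \xi_n\equiv\rho \ (\mathrm{mod}\ q)\}\ge\frac{N}{Mq^r};
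\]
\item[(iii)] the sequence $\tau(\xi_n)$ is bounded for every embedding
$\tau:K\to\mathbb C$ other than the inclusion.
\end{enumerate}
Theorem A is a special case of the following criterion.

\medskip
\noindent{\bf Theorem B}: \emph{Let $(\xi_n)$ be admissible, let
$d\ge2$ be an integer and let $c\ne0$ be real. Then every integer
sequence with $a(n)=c\,\xi_n^d+O(1)$ is $\varphi$-bad.}
\medskip

The main work is a construction on the group $\OO$. A \emph{stationary
field} on a countable abelian group is a family of nonnegative random
variables $f(x)$, indexed by the group, whose joint law is translation
invariant.

\medskip
\noindent{\bf Theorem C}: \emph{Let $(\xi_n)$ satisfy {\rm(i)} and
{\rm(ii)}, and let $d\ge2$. There is a constant $C$ with the following
property. For each integer $s\ge2$ there are an integer
$H\le\exp\exp\exp(Cs\log s)$ and a stationary field $f$ on $\OO$ such
that $f\le H$, $\E f(0)\le C/s$, and}
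\[
\PP\Big(\max_{N\le H}\frac1N\sum_{n=1}^Nf(\xi_n^d)\ge1\Big)\ge1-2^{-s}.
\]

A category argument then gives:

\medskip
\noindent{\bf Corollary D}: \emph{The set of $\alpha\in\R$ for which
$n\fl{\alpha n}$ is $\varphi$-bad is residual.}
\medskip

\begin{rem}
Two ideas in the proof of Theorem C come from earlier work. The use of
a thickened set of power residues to direct a function at a small part
of the space is due to Buczolich and Mauldin \cite{BM}, and was developed
by LaVictoire \cite{La}. The recursion in which an example is combined
with a delayed copy of slightly smaller amplitude follows Tao's
counterexample for the free group \cite{Ta}, which is based on one of
Ornstein \cite{Or}. We combine these ideas in an order of a number field.
Independent resampling on large cubes keeps the induction short, and
allows us to follow the size of all parameters.
\end{rem}

\begin{rem}
Identity \eqref{bracket} is a case of the usual expansion of a product
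of brackets, see for instance \cite[Section 4]{HSY}. It also lies behind
Ruzsa's observation that $2\sqrt2\,n\fl{n\sqrt2}$ is not uniformly
distributed modulo one (see \cite{MT}), and behind the irrational major
arcs in the work of Neale \cite{Ne} and Daskalakis \cite{Da}.
\end{rem}

\subsection{Organization of the paper}
Section \ref{s:pre} contains standard facts and a transference lemma.
In Section \ref{s:res} we study thickened sets of power residues, and in
Section \ref{s:comb} we use them to combine two stationary fields.
Theorem C is proved in Section \ref{s:C}, and Theorems B and A in Section
\ref{s:AB}. The last section contains Corollary D, further examples, and
the questions that remain.

\section{Preliminaries}\label{s:pre}

This section fixes notation and reduces $\varphi$-badness to a statement
about stationary fields on $\Z$.

\subsection{Orders}
The data $\OO$, its basis, $d$ and $M$ are fixed until the end of Section
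\ref{s:C}. The letter $C$ denotes constants depending only on these data,
and ``large'' means large in terms of them. We identify $\OO$ with $\Z^r$
as a group.

We have $|xy|\le C|x||y|$. Hence by (i), for large $N$,
\begin{equation}\label{range}
|\xi_n^d|\le N^{d+1}\qquad(n\le N).
\end{equation}
If a prime $p$ does not divide the discriminant of $\OO$, then $\OO/p\OO$
is a product of at most $r$ finite fields of characteristic $p$.

\begin{lem}\label{ideal}
Let $\mathfrak a\subset\OO$ be an ideal of finite index $m$ and let
$L>0$. Then $\mathfrak a$ contains at most $CL^r/m$ nonzero elements $h$
with $|h|<L$.
\end{lem}

\begin{proof}
For nonzero $h\in\mathfrak a$ we have $m\le[\OO:h\OO]\le C|h|^r$, since
this index is the absolute value of the norm of $h$. So distinct points
of $\mathfrak a$ are at distance at least $\delta=(m/C)^{1/r}$. If
$\delta\ge L$ there is nothing to count. Otherwise the number is at most
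$(2L/\delta+1)^r\le(3L/\delta)^r$.
\end{proof}

\subsection{Two standard estimates}
The first consists of the classical bounds coming from Gauss and Jacobi
sums, see \cite[Chapters 5 and 6]{LN}.

\begin{lem}\label{gauss}
Let $F$ be a finite field of order $\ell\equiv1\pmod d$.
\begin{enumerate}
\item For every nontrivial additive character $\chi$ of $F$,
$\big|\sum_{x\in F}\chi(x^d)\big|\le d\sqrt\ell$.
\item The equation $x^d-y^d=h$ has at most $\ell+d^2\sqrt\ell$ solutions
in $F^2$ if $h\ne0$, and at most $d\ell$ solutions if $h=0$.
\end{enumerate}
\end{lem}

The second is Chernoff's inequality. If $Y$ is a finite sum of independent
random variables with values in $[0,b]$, then
\begin{equation}\label{chernoff}
\PP\big(Y\le\tfrac12\E Y\big)\le\exp\big(-\E Y/(8b)\big).
\end{equation}

\subsection{Transference}
Write $\psi(t)=t\varphi(t)$.

\begin{de}
Let $\ep>0$. An \emph{$\ep$-witness} for $a:\N\to\Z$ is a pair $(h,H)$,
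where $h$ is a bounded stationary field on $\Z$ and $H\in\N$, such that
\[
\E\,\psi(h(0))\le\ep,\qquad
\PP\Big(\max_{N\le H}\frac1N\sum_{n=1}^Nh(a(n))\ge\frac1\ep\Big)\ge1-\ep.
\]
\end{de}

\begin{lem}\label{transfer}
A sequence that has an $\ep$-witness for every $\ep>0$ is $\varphi$-bad.
\end{lem}

\begin{proof}
Let $(X,\mu,T)$ be aperiodic and let $(h,H)$ be an $\ep$-witness. Choose
a positive integer $V\ge2\ep^{-1}\max_{n\le H}|a(n)|$. Call $m\in[0,V)$
exceptional if $\frac1N\sum_{n\le N}h(m+a(n))<1/\ep$ for all $N\le H$.
By stationarity and Markov's inequality, some realization of $h$ has at
most $3\ep V$ exceptional points and satisfies
$\sum_{0\le m<V}\psi(h(m))\le3\ep V$. Fix such a realization.

By Rokhlin's lemma there are disjoint sets $E,TE,\dots,T^{V-1}E$ of total
measure at least $1-\ep$. Let $f_\ep$ equal $h(m)$ on $T^mE$ and vanish
off the tower. Then $\int\psi(f_\ep)\,d\mu\le3\ep$. Discard the complement
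of the tower, the exceptional levels, and the $\max_{n\le H}|a(n)|$ levels
at each end. This shows that $\sup_NA_Nf_\ep\ge1/\ep$ outside a set of
measure at most $5\ep$.

Put $f=\frac12\sup_{l\ge1}f_{2^{-l}}$. This is finite almost everywhere,
because $\sum_l\int f_{2^{-l}}\,d\mu<\infty$. Where it is finite,
$f\le f_{2^{-l}}$ for some $l$. Hence
$\int\psi(f)\,d\mu\le\sum_l3\cdot2^{-l}<\infty$. By the Borel--Cantelli
lemma $\sup_NA_Nf=\infty$ almost everywhere. Each $A_Nf$ is finite almost
everywhere, so the upper limit is infinite too.
\end{proof}

\section{Power residues}\label{s:res}

Here we construct a function on $\OO/Q\OO$ whose average over the $d$-th
powers is close to the indicator of a set made of large cubes. For a
function $\sigma$ on $\OO/Q\OO$ let $\overline\sigma$ be its mean value,
and put
\[
\Lambda\sigma(u)=Q^{-r}\sum_{\eta\in\OO/Q\OO}\sigma(u+\eta^d).
\]
The \emph{density} of a subset is the mean value of its indicator.

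\begin{prop}\label{target}
There is a constant $C_0\ge1$ with the following property. Let $N$ be a
large integer, let $1\le q\le N$, and let $1/\log N\le\gamma\le1/4$. Then
there are a positive integer $Q\le N^{C_0\log\log N}$ coprime to $Mq$, sets
$\Delta'\subset\Delta\subset\OO/Q\OO$, and a function
$\sigma:\OO/Q\OO\to[0,Q^r]$ such that
\begin{enumerate}
\item $\overline\sigma\le\gamma$, and $\Lambda\sigma\ge1$ on $\Delta$;
\item if $u\notin\Delta$, $x\in\OO$ and $|x|\le N^{d+1}$, then
$u+x\notin\Delta'$;
\item $\Delta'$ has density at least $\gamma-C_0\gamma^2$;
\item the set $\{u:\Lambda1_\Delta(u)>1/2\}$ has density at most
$1/\log N$.
\end{enumerate}
\end{prop}

\begin{proof}
We divide the proof into three steps.

\medskip
\noindent{\bf Step 1.} \emph{The construction.}
Put $P=(\log N)^6$ and $w=\lceil2r(d+3)\log N\rceil$. At most $C\log N$
primes divide $Mq$ or the discriminant of $\OO$. By the prime number
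theorem in arithmetic progressions we may choose $w$ other primes in
$(P,2P]$, all congruent to $1$ modulo $d$. Let $Q$ be their product. Then
$Q\le(2P)^w\le N^{C\log\log N}$, and
\[
\OO/Q\OO\cong F_1\times\dots\times F_t,\qquad w\le t\le rw,
\]
where $F_\nu$ is a field of order $\ell_\nu>P$ with
$\ell_\nu\equiv1\pmod d$. For large $N$,
\begin{equation}\label{small}
\sum_{\nu=1}^t\ell_\nu^{-1/2}\le\frac{rw}{(\log N)^3}\le\gamma.
\end{equation}
Let $S$ be the set of $d$-th powers of units of $\OO/Q\OO$. Each element
of $S$ has exactly $d^t$ roots of order $d$. By \eqref{small},
\begin{equation}\label{sizeS}
(1-\gamma)\,Q^rd^{-t}\le\#S\le Q^rd^{-t}.
\end{equation}

Put $R=N^{d+1}$ and $L=\fl{(\gamma d^t)^{1/r}}$. Since
$d^t\ge2^w\ge N^{r(d+3)}$, we have $N^{d+2}\le L\le d^w\le Q$. Thus the
cubes
\[
B=[0,L)^r\cap\Z^r,\qquad B'=[R,L-R)^r\cap\Z^r
\]
embed in $\OO/Q\OO$. Define
\[
\Delta=B-S,\qquad\Delta'=B'-S,\qquad\sigma=Q^rd^{-t}\,1_B.
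\]
Then $\overline\sigma=L^rd^{-t}\le\gamma$. If $u\in\Delta$, then
$u+\eta^d\in B$ for at least $d^t$ values of $\eta$, so
$\Lambda\sigma(u)\ge1$. This proves (1). Property (2) holds because
$B'-x\subset B$ when $|x|\le R$.

\medskip
\noindent{\bf Step 2.} \emph{Proof of {\rm(3)}.}
We have $L-2R\ge(1-3/N)(\gamma d^t)^{1/r}$. So \eqref{sizeS} gives, for
large $N$,
\[
\#B'\cdot\#S\ge(1-3r/N)(1-\gamma)\gamma Q^r\ge(\gamma-2\gamma^2)Q^r.
\]
Let $Z$ be the number of $(b_1,b_2,s_1,s_2)\in B'^2\times S^2$ with
$b_1\ne b_2$ and $b_1-s_1=b_2-s_2$. An element with $m\ge1$
representations $b-s$ contributes $m$ to $\#B'\cdot\#S$ and $m(m-1)$ to
$Z$. Hence $\#\Delta'\ge\#B'\cdot\#S-Z$, and it suffices to show that
$Z\le C\gamma^2Q^r$.

For $h\in\OO$ let $\omega(h)$ be the number of $\nu$ such that $h$
vanishes in $F_\nu$. By Lemma \ref{gauss}(2) and \eqref{small},
\begin{align*}
\#\{(s_1,s_2)\in S^2:s_1-s_2=h\}
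&\le d^{-2t}Q^r\,d^{\omega(h)}\prod_\nu\big(1+d^2\ell_\nu^{-1/2}\big)\\
&\le Cd^{-2t}Q^r\,d^{\omega(h)}.
\end{align*}
For $I\subset\{1,\dots,t\}$, the elements of $\OO$ vanishing in $F_\nu$
for all $\nu\in I$ form an ideal $\mathfrak a_I$ of index
$\prod_{\nu\in I}\ell_\nu$. Moreover
$d^{\omega(h)}=\sum_{I:\,h\in\mathfrak a_I}(d-1)^{\#I}$. By Lemma
\ref{ideal} and \eqref{small},
\[
\sum_{0<|h|<L}d^{\omega(h)}\le
CL^r\prod_\nu\Big(1+\frac{d-1}{\ell_\nu}\Big)\le CL^r.
\]
Each such $h$ equals $b_1-b_2$ for at most $L^r$ pairs. Therefore
$Z\le Cd^{-2t}Q^rL^{2r}\le C\gamma^2Q^r$.

\medskip
\noindent{\bf Step 3.} \emph{Proof of {\rm(4)}.}
By \eqref{sizeS} the density $\delta$ of $\Delta$ is at most
$\gamma\le1/4$. The additive characters of $\OO/Q\OO$ are eigenfunctions
of $\Lambda$, and each eigenvalue is a product over the fields $F_\nu$.
By Lemma \ref{gauss}(1), a nontrivial character has an eigenvalue of
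modulus at most $d/\sqrt P$. So the mean value of
$(\Lambda1_\Delta-\delta)^2$ is at most $d^2/P$. By Chebyshev's
inequality the set in (4) has density at most $16d^2/P\le1/\log N$.
\end{proof}

\section{Combining two stationary fields}\label{s:comb}

We first describe the construction informally. Suppose that $f$ and $g$
have mean $\kappa$, and that their averages reach $1$ with high
probability, those of $f$ at early scales and those of $g$ at much later
scales. Delete $f$ on $\Delta'$ and add $\sigma g$. This barely changes
the mean. Points outside $\Delta$ still reach $1$ at an early scale, and
points in $\Delta$ reach $1$ at a late scale. At a late scale, however,
the remaining part of $f$ also contributes an amount comparable to
$\kappa$. So the coefficient of $\sigma g$ can be lowered, and the mean
drops.

Multiplying by $\sigma$ selects certain residue classes of $\xi_n$. For
this reason we ask for large averages in all residue classes at once.

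\subsection{Scales}
Let $N_0$ be a large integer, and put
\[
N_{j+1}=\big\lceil N_j^{(\log\log N_j)^2}\big\rceil\qquad(j\ge0).
\]
For any given constant $C$, if $N_0$ is large enough then
\begin{equation}\label{room}
N_j^{C\log\log N_j}\le N_{j+1}^{1/2}\qquad(j\ge0).
\end{equation}
We use this for finitely many constants, none of which depends on $N_0$.
We also have
\begin{equation}\label{growth}
\log N_j\ge2^j\log N_0,\qquad
\sqrt{\log\log N_j}\le\sqrt{\log\log N_0}+j.
\end{equation}
For the second inequality, note that $z_j=\log\log N_j$ satisfies
$z_{j+1}\le z_j+2\log z_j+1\le(\sqrt{z_j}+1)^2$.

Call $q\in\N$ \emph{$i$-small} if it is coprime to $M$ and
$(Mq)^M\le N_i$.

\subsection{Averages in residue classes}
For a field $f$ on $\OO$ and $\rho\in\OO/q\OO$ put
\[
A_{N,q,\rho}f=\frac{q^r}{N}
\sum_{\substack{n\le N\\ \xi_n\equiv\rho\ (\mathrm{mod}\ q)}}f(\xi_n^d).
\]
If $Q$ is coprime to $q$, we write the classes modulo $qQ$ as pairs
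$(\rho,\eta)$. Then
\begin{equation}\label{crt}
A_{N,q,\rho}f=Q^{-r}\sum_{\eta\in\OO/Q\OO}A_{N,qQ,(\rho,\eta)}f.
\end{equation}
A realization of $f$ \emph{succeeds at $N$ modulo $q$} if
$A_{N,q,\rho}f\ge1$ for every $\rho\in\OO/q\OO$.

\begin{de}
Let $i\le j$. A \emph{$(\beta,q,i,j)$-field} is a stationary field $f$ on
$\OO$ with $f\le N_j$ and $\E f(0)\le\beta$ such that, outside an event of
probability at most $2^{-i}-2^{-j}$, it succeeds modulo $q$ at some
integer $N\in[N_i,N_j]$.
\end{de}

This property is preserved when $\beta$ or $j$ is increased.

\subsection{Resampling}
The next lemma makes a field contribute a fixed fraction of its mean at
all later scales.

\begin{lem}\label{resample}
Suppose that $1/N_j\le\beta\le M$ and that a $(\beta,q,i,j)$-field exists.
Let $q'\le N_j^{1+C_0\log\log N_j}$ be a positive integer coprime to $M$.
Then there is a stationary field $\tilde f\le N_j$ of mean $\beta$ such
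that, outside an event of probability at most
$2^{-i}-2^{-j}+2/\log N_j$, both of the following hold:
\begin{enumerate}
\item $\tilde f$ succeeds modulo $q$ at some $N\in[N_i,N_j]$;
\item $A_{N,q',\rho}\tilde f\ge\beta/(2M)$ for all $N\ge N_{j+1}$ and all
$\rho\in\OO/q'\OO$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be a $(\beta,q,i,j)$-field. Replacing it by a convex combination
of $f$ and the constant $N_j$ only increases its values, so we may assume
that $\E f(0)=\beta$.

Put $W=N_j^{d+3}$. Partition $\Z^r$ into a grid of cubes of side $W$, with
an offset chosen uniformly in $(\Z/W\Z)^r$. On each cube let $\tilde f$ be
the restriction of a copy of $f$, the copies being independent of each
other and of the offset. Then $\tilde f$ is stationary, has mean $\beta$,
and is bounded by $N_j$.

The probability that $\{x:|x|\le N_j^{d+1}\}$ meets more than one cube is
at most $2rN_j^{d+1}/W\le1/\log N_j$. Given any offset for which it meets
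only one, $\tilde f$ has the same law as $f$ on this set. By
\eqref{range}, (1) fails with probability at most
$2^{-i}-2^{-j}+1/\log N_j$.

Now fix $N\ge N_{j+1}$ and $\rho$, and condition on the offset. By
\eqref{room}, $q'$ is $(j+1)$-small. So by (ii) the conditional mean of
$A_{N,q',\rho}\tilde f$ is at least $\beta/M$. A real number has at most
two real $d$-th roots, so by (i) each cube contains $\xi_n^d$ for at most
$2MW^r$ indices $n$. Grouping the terms by cubes, we write
$A_{N,q',\rho}\tilde f$ as a sum of independent variables in $[0,b]$, where
\[
b=2MW^rN_j\,(q')^r/N.
\]
Since $\beta\ge1/N_j$, \eqref{room} gives $\beta/(8Mb)\ge\sqrt N$. By
\eqref{chernoff}, the inequality in (2) fails for this $N$ and $\rho$ with
probability at most $e^{-\sqrt N}$. There are $(q')^r\le N$ classes $\rho$.
Thus (2) fails with probability at most
$\sum_{N\ge N_{j+1}}Ne^{-\sqrt N}\le1/\log N_j$.
\end{proof}

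\subsection{The combination}

\begin{prop}\label{combine}
Let $i\le j<j'$, let $q$ be $i$-small, and suppose that
\[
1/N_j\le\beta\le\kappa\le M,\qquad 1/\log N_j\le\gamma\le1/4.
\]
Assume that there is a $(\beta,q,i,j)$-field, and that there is a
$(\kappa,q',j+1,j')$-field for every $(j+1)$-small $q'$. Then there is a
$(\beta^*,q,i,j'+1)$-field, where
\[
\beta^*=\beta+\gamma(\kappa-\beta)-\frac{\gamma\kappa\beta}{4M}
+C_0\gamma^2\beta.
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{target} with $N=N_j$ to get
$Q,\Delta,\Delta',\sigma$. By \eqref{room}, $q'=qQ$ is $(j+1)$-small. Let
$\tilde f$ be given by Lemma \ref{resample}, let $g$ be a
$(\kappa,q',j+1,j')$-field, and let $u$ be uniform in $\OO/Q\OO$. Take
these three independent, and define
\[
F(x)=\big(1-1_{\Delta'}(u+x)\big)\tilde f(x)
+\Big(1-\frac\beta{4M}\Big)\sigma(u+x)\,g(x).
\]
This is a stationary field. By \eqref{room},
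\[
F\le N_j+Q^rN_{j'}\le2N_{j'}^2\le N_{j'+1}.
\]
By independence and Proposition \ref{target}(1) and (3),
\[
\E F(0)\le(1-\gamma+C_0\gamma^2)\beta
+\Big(1-\frac\beta{4M}\Big)\gamma\kappa=\beta^*.
\]

Consider the event on which $\tilde f$ satisfies both conclusions of Lemma
\ref{resample}, $\Lambda1_\Delta(u)\le1/2$, and $g$ succeeds modulo $q'$
at some scale in $[N_{j+1},N_{j'}]$. Since $3/\log N_j\le2^{-j-1}$ by
\eqref{growth}, its complement has probability at most
\[
(2^{-i}-2^{-j})+\frac3{\log N_j}+(2^{-j-1}-2^{-j'})\le2^{-i}-2^{-j'}.
\]
We show that on this event $F$ succeeds modulo $q$ at a scale in
$[N_i,N_{j'}]$. There are two cases.

\medskip
\noindent Case (1): $u\notin\Delta$. By \eqref{range} and Proposition
\ref{target}(2), $u+\xi_n^d\notin\Delta'$ for all $n\le N_j$. Hence
$F(\xi_n^d)\ge\tilde f(\xi_n^d)$ for these $n$. So $F$ succeeds at the
scale in $[N_i,N_j]$ at which $\tilde f$ does.

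\medskip
\noindent Case (2): $u\in\Delta$. Let $N\in[N_{j+1},N_{j'}]$ be a scale at
which $g$ succeeds modulo $qQ$. If $\xi_n\equiv\eta\pmod Q$, then
$u+\xi_n^d=u+\eta^d$ in $\OO/Q\OO$. Therefore, for all $\rho$ and $\eta$,
\[
A_{N,qQ,(\rho,\eta)}F\ge\big(1-1_{\Delta'}(u+\eta^d)\big)\frac\beta{2M}
+\Big(1-\frac\beta{4M}\Big)\sigma(u+\eta^d).
\]
Average over $\eta$. By \eqref{crt} and Proposition \ref{target}(1),
\[
A_{N,q,\rho}F\ge\big(1-\Lambda1_{\Delta}(u)\big)\frac\beta{2M}
+\Big(1-\frac\beta{4M}\Big)\Lambda\sigma(u)
\ge\frac\beta{4M}+1-\frac\beta{4M}=1.\qedhere
\]
\end{proof}

\section{Proof of Theorem C}\label{s:C}

We iterate Proposition \ref{combine}. Because of the term
$C_0\gamma^2\beta$, the density $\gamma$ has to be a small multiple of
$\kappa$. About $1/\gamma$ applications, all with late fields of the same
mean $\kappa$, then lower the mean by a multiple of $\kappa^2$.

\subsection{The inductive step}
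Say that $\kappa\in(0,M]$ is \emph{attained in $J$ steps} if there is a
$(\kappa,q,i,i+J)$-field for every integer $i\ge1/\kappa$ and every
$i$-small $q$.

\begin{lem}\label{step}
If $\kappa$ is attained in $J$ steps, then
$\kappa'=\kappa-\kappa^2/(16M)$ is attained in $J'$ steps for some $J'$
with
\[
J'+2\le\frac{96MC_0}{\kappa}\,(J+2).
\]
\end{lem}

\begin{proof}
Put $\gamma=\kappa/(32MC_0)\le1/32$ and $m_*=\lceil2/\gamma\rceil$. Fix
$i\ge1/\kappa'$ and an $i$-small $q$. For $0\le m\le m_*$ let
\[
\beta_m=\kappa-\frac{m\gamma\kappa^2}{32M},\qquad j_m=i+J+m(J+2).
\]

\noindent{\bf Claim:} \emph{For $0\le m\le m_*$ there is a
$(\beta_m,q,i,j_m)$-field.}
\medskip

For $m=0$ this is the hypothesis. Suppose that it holds for some $m<m_*$.
Then $m\gamma<2$, so $\kappa/2\le\kappa'\le\beta_m\le\kappa$. Since
$j_m\ge1/\kappa$, \eqref{growth} gives
$\log N_{j_m}\ge\kappa^{-1}\log N_0$. As $N_0$ is large, it follows that
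$\gamma\ge1/\log N_{j_m}$ and $\beta_m\ge1/N_{j_m}$.

So Proposition \ref{combine} applies with $j=j_m$ and $j'=j_m+1+J$, the
late fields being supplied by the hypothesis on $\kappa$. Here
$j'+1=j_{m+1}$, and
\[
\beta^*\le\beta_m+\frac{\gamma\kappa^2}{16M}-\frac{\gamma\kappa^2}{8M}
+\frac{\gamma\kappa^2}{32M}=\beta_{m+1}.
\]
This proves the Claim.

Since $\beta_{m_*}\le\kappa'$, we may take $J'=J+m_*(J+2)$. Then
$J'+2=(m_*+1)(J+2)$, and $m_*+1\le3/\gamma=96MC_0/\kappa$.
\end{proof}

\subsection{Proof of Theorem C}
If $q$ is $i$-small, then by (ii) the constant field $M$ succeeds at $N_i$
modulo $q$. So $\kappa_0=M$ is attained in $J_0=0$ steps. Define
$\kappa_{s+1}=\kappa_s-\kappa_s^2/(16M)$. Then
\[
\frac1{16M}\le\frac1{\kappa_{s+1}}-\frac1{\kappa_s}
=\frac1{16M-\kappa_s}\le\frac1{15M},
\]
and therefore
\[
\frac{15M}{s+15}\le\kappa_s\le\frac{16M}{s+16}.
\]
In particular $M/\kappa_s\le s+1$. By Lemma \ref{step}, $\kappa_s$ is
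attained in $J_s$ steps, where $J_s+2\le2(96C_0)^s\,s!$.

Let $s\ge2$. Then $s\ge1/\kappa_s$, and $q=1$ is $s$-small. So there is a
$(\kappa_s,1,s,s+J_s)$-field $f$. Put $H=N_{s+J_s}$. We have $f\le H$ and
$\E f(0)\le16M/s$. With probability at least $1-2^{-s}$ there is $N\le H$
with $\frac1N\sum_{n\le N}f(\xi_n^d)\ge1$. Finally, \eqref{growth} gives
\[
\log\log H\le C(s+J_s)^2\le\exp(Cs\log s).
\]
This completes the proof of Theorem C. \qed

\section{Proofs of Theorems B and A}\label{s:AB}

We now pass from $\OO$ to $\Z$. This is the only place where the
conjugates of $\xi_n$ need to be bounded: it keeps the lattice points
$\xi_n^d$ near one line in Minkowski space.

\subsection{Proof of Theorem B}
Constants may now depend also on $c$ and on the sequences $a(n)$ and
$\xi_n$, but not on $s$. Let $\iota:\OO\to\R^r$ be the Minkowski
embedding, with the inclusion $\OO\subset\R$ as its first coordinate. Its
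image is a lattice. Let $\Pi$ be a fundamental parallelepiped, and put
$v=(1/c,0,\dots,0)$. By (iii) and the hypothesis on $a(n)$, the vectors
$\iota(\xi_n^d)-a(n)v$ are bounded. Choose $D$ such that
\begin{equation}\label{near}
\|\iota(\xi_n^d)-y-a(n)v\|\le D\qquad(n\in\N,\ y\in\Pi).
\end{equation}

Given $s$, take $f$ and $H$ from Theorem C. Let $y$ be uniform in $\Pi$
and independent of $f$. Define
\[
h(m)=\sum_{x\in\OO:\ \|\iota(x)-y-mv\|\le D}f(x)\qquad(m\in\Z).
\]
This field is stationary. Indeed, write $y+v=y_1+\iota(z)$ with
$y_1\in\Pi$ and $z\in\OO$. The pair $(y_1,f(z+\cdot))$ has the same law as
$(y,f)$, and the field that it defines is $h(\cdot+1)$.

A ball of radius $D$ contains at most $C$ lattice points. Hence $h\le CH$
and $\E h(0)\le C/s$. By \eqref{near}, $h(a(n))\ge f(\xi_n^d)$ for all $n$.

Fix $\ep>0$. With probability at least $1-2^{-s}$, some average of $h/\ep$
along $a$ of length at most $H$ is at least $1/\ep$. For large $s$ we have
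$h/\ep\le G_s$, where $G_s=\exp\exp\exp(C's\log s)$ for a suitable constant
$C'$. By \eqref{phi}, $\varphi(G_s)=o(s)$. Thus
\[
\E\,\psi\big(h(0)/\ep\big)\le\frac{C}{\ep s}\,\varphi(G_s)
\longrightarrow0\qquad(s\to\infty).
\]
So $(h/\ep,H)$ is an $\ep$-witness when $s$ is large, and Lemma
\ref{transfer} applies. \qed

\subsection{Proof of Theorem A}
Choose $b\in\N$ such that $\theta=b\alpha$ satisfies $\theta^2\in\Z$. Put
\[
\OO=\Z[\theta],\qquad\xi_n=b\fl{\alpha n}+n\theta.
\]
By \eqref{bracket}, $n\fl{\alpha n}=\xi_n^2/(4\alpha b^2)+O(1)$. By Theorem
B it remains to show that $(\xi_n)$ is admissible. The sequence is strictly
monotone and its coordinates are $O(n)$, so (i) holds for large $M$.

Suppose first that $\alpha$ is rational. Then $\OO=\Z$ and (iii) is empty.
We have $\xi_{bm}=2b\theta m$. So if $q$ is coprime to $2b\theta$, each
class modulo $q$ contains $\xi_n$ for at least $\fl{N/(bq)}$ indices
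$n\le N$. This gives (ii) when $M$ is a large multiple of $2b|\theta|$.

Suppose now that $\alpha$ is irrational. Then $r=2$, and the conjugate of
$\xi_n$ is $-b\{\alpha n\}$, which gives (iii). Let $q$ be coprime to $b$.
Prescribing $\xi_n$ modulo $q$ amounts to prescribing
\[
n\equiv n_0,\qquad\fl{\alpha n}\equiv m_0\pmod q,
\]
with $1\le n_0\le q$ and $0\le m_0<q$. For $n=n_0+ql$, the second condition
says that
\begin{equation}\label{arc}
\Big\{l\alpha+\frac{n_0\alpha}q\Big\}\in
\Big[\frac{m_0}q,\frac{m_0+1}q\Big).
\end{equation}
The partial quotients of $\alpha$ are bounded. So there is an integer
$C_1$, depending only on $\alpha$, such that $\alpha$ has a convergent with
denominator $e\in[3q,C_1q]$. As $l$ runs through $e$ consecutive integers,
the points $l\alpha$ modulo one are obtained from $e$ equally spaced points
by moving each less than $1/e$. Hence they meet every half-open arc of
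length $3/e$.

Thus any $C_1q$ consecutive integers contain a solution of \eqref{arc}.
Each class modulo $q$ therefore contains $\xi_n$ for at least
$\fl{N/(C_1q^2)}$ indices $n\le N$. This gives (ii) when $M$ is a large
multiple of $b$. \qed

\section{Applications}\label{s:app}

\subsection{Generic parameters}

\begin{proof}[Proof of Corollary D]
For $l\in\N$, let $U_l$ be the interior of the set of $\alpha$ for which
$n\fl{\alpha n}$ has a $(1/l)$-witness. Let $\alpha$ be irrational with
$\alpha^2\in\Q$. In Section \ref{s:AB} we constructed a $(1/l)$-witness
$(h,H)$ for it. The witness property involves only the first $H$ terms of
the sequence. These do not change under a small perturbation of $\alpha$,
so $\alpha\in U_l$.

Such numbers $\alpha$ are dense, so every $U_l$ is open and dense. By Lemma
\ref{transfer}, $n\fl{\alpha n}$ is $\varphi$-bad for all
$\alpha\in\bigcap_lU_l$.
\end{proof}

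\subsection{Further sequences}

\begin{cor}
The following sequences are $\varphi$-bad:
\begin{enumerate}
\item $\fl{cn^d}$, where $c\ne0$ is real and $d\ge2$ is an integer;
\item every integer polynomial of degree two;
\item $\fl{\lambda_1n}\fl{\lambda_2n}$, where $\lambda_1,\lambda_2$ are real
algebraic numbers, $1,\lambda_1,\lambda_2$ are linearly independent over
$\Q$, and $\lambda_2^2/\lambda_1^2\in\Q$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Theorem B. For (1) take $\OO=\Z$ and $\xi_n=n$. For the polynomial
$a_2n^2+a_1n+a_0$ take $\OO=\Z$ and $\xi_n=2a_2n+a_1$.

For (3), choose $b\in\N$ such that $\theta=b\lambda_2/\lambda_1$ has
$\theta^2\in\Z$, and put
\[
\xi_n=b\fl{\lambda_2n}+\theta\fl{\lambda_1n}\in\Z[\theta].
\]
Property (i) is clear. The conjugate
$b\fl{\lambda_2n}-\theta\fl{\lambda_1n}$ is bounded. So (iii) holds, and
$\xi_n^2=4b\theta\fl{\lambda_1n}\fl{\lambda_2n}+O(1)$.

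If $q$ is coprime to $b$, prescribing $\xi_n$ modulo $q$ confines
$(n\lambda_1/q,n\lambda_2/q)$ modulo one to a square of area $q^{-2}$. For
nonzero $m\in\Z^2$, Liouville's inequality shows that the distance from
$(m_1\lambda_1+m_2\lambda_2)/q$ to $\Z$ is at least $(Cq|m|^C)^{-1}$. By the
Erd\H os--Tur\'an--Koksma inequality \cite[Chapter 2]{KN}, the discrepancy of
the first $N$ points is at most $C(V^{-1}+qV^{C}/N)$ for every $V\in\N$.
Take $V$ to be a large constant multiple of $q^2$. If $M$ is a large
multiple of $b$, the discrepancy is then at most $1/(2q^2)$ for
$N\ge(Mq)^M$. This gives (ii).
\end{proof}

With $c=1$, part (1) is a quantitative form of LaVictoire's theorem on
$d$-th powers \cite{La}.

\subsection{Questions}
We do not determine the optimal Orlicz class, and we do not claim that
\eqref{phi} is sharp.

\begin{ques}
Do the averages along $n^2$, or along $n\fl{n\sqrt2}$, converge almost
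everywhere for every $f\in L\log\log\log L$?
\end{ques}

The proof of Theorem A needs $\alpha^2\in\Q$ in order that the two squares
in \eqref{bracket} be conjugate. It does not cover, for example, the golden
ratio, and Corollary D says nothing about Lebesgue almost every parameter.

\begin{ques}
Is there an $\alpha\ne0$ for which the averages along $n\fl{\alpha n}$
converge almost everywhere for every $f\in L^1$ in every system?
\end{ques}

\end{document}
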